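\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{Id}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}
\title{Criteria for sphericity without orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anno and Logvinenko gave a cohomological criterion for an object of
$D(Z\times X)$ to be spherical over $Z$, assuming that its fibres are
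pairwise orthogonal. We remove this assumption. A perfect kernel with
support proper over both factors is spherical if and only if its transform
embeds certain $\Ext$ spaces in half the dimension and its two adjoints
differ by some autoequivalence of the source. We also give a fibrewise
description of all kernels whose twist is an autoequivalence. For orthogonal
kernels we show that sphericity is equivalent to full faithfulness of the
twist, and to two conditions on each fibre which involve no canonical
morphisms. The schemes may be singular and the characteristic is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the bounded derived category of coherent sheaves on a
scheme $X$ over an algebraically closed field $k$. When $X$ is a smooth
projective variety, many autoequivalences of $D(X)$ come from the following
objects.

\begin{defn}[\cite{ST}]\label{defn-ST}
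An object $E\in D(X)$ is \emph{spherical} if
$\Ext^*(E,E)\simeq k\oplus k[-\dim X]$ and tensoring with the canonical
bundle preserves the isomorphism class of $E$.
\end{defn}

Anno and Logvinenko \cite{AL16} let the object vary over a base. Let $Z$ and
$X$ be separated schemes of finite type over $k$, and let $E\in D(Z\times X)$
be perfect, with support proper over $Z$ and over $X$. The Fourier--Mukai
transform $\Phi$ from $Z$ to $X$ with kernel $E$ has a left adjoint $L$ and a
right adjoint $R$. The object $E$ is \emph{spherical over $Z$} if the twist
$T=\Cone(\Phi R\to\id)$ and the co-twist $C=\Cone(\id\to R\Phi)$ are both
autoequivalences. The starting point of \cite{AL16} is the following.

\smallskip
\emph{Problem: For which $E$ is the twist $T$ an autoequivalence?}
\smallskip

Denote by $E_p\in D(X)$ and $E_x\in D(Z)$ the fibres of $E$ over closed
points $p\in Z$ and $x\in X$. The main result of that paper,
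\cite[Theorem 3.1]{AL16}, assumes that $k$ has characteristic $0$ and that
$E$ is \emph{orthogonal}, that is, $\Ext^*(E_p,E_q)=0$ for $p\ne q$. It says
that $E$ is spherical if and only if two conditions hold. First, whenever
$E_p\neq0$ the space $\Ext^*(\pi_{X*}E,E_p)$ is $k\oplus k[d_p]$ and the
natural morphism $\pi_{X*}E\to E_p$ is non-zero. Second, a canonical morphism
$\alpha$ from $R$ to a twist of $L$ by a shifted line bundle is invertible.
If all $d_p$ are negative, one need not compute these two morphisms
\cite[Theorem 3.2]{AL16}.

Later criteria are mostly of a functorial kind. Any two of the four
conditions defining a spherical functor imply the others \cite{AL17}.
Kuznetsov \cite[\S2.5]{Kuz} recast the definition as the invertibility of two
canonical morphisms $L\oplus R\to R\Phi L$ and $L\Phi R\to L\oplus R$.
Meachan \cite[Prop.~3.2]{Mea} proved that once $C$ is known to be an
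autoequivalence, any isomorphism $R\simeq CL$ can replace $\alpha$; see also
\cite{HM}. Zhang \cite[Cor.~3.3 and 3.7]{Zha} gives a version of this for
unbounded categories, and shows that a conservative functor with invertible
twist is spherical. Each of these starts from an invertible twist, an
invertible co-twist or invertible canonical morphisms. In \cite{AL16} it is
orthogonality which allows one to start from a dimension count instead,
because it confines the kernel of $C$ to the diagonal.

Our main theorem needs no orthogonality. Say that $\Phi$ \emph{doubles} an
object $B$ on $Z$ if for every closed point $p\in Z$ the map
\begin{equation}\label{eqn-doubles}
\Phi\colon\Ext^*_Z(\cO_p,B)\longrightarrow\Ext^*_X(E_p,\Phi B)
\end{equation}
is an injection of finite-dimensional spaces, and its target has twice the
dimension of its source.

\begin{theorem*}[Theorem \ref{theorem-main}]
Let $E\in D(Z\times X)$ be perfect, with support proper over $Z$ and $X$.
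Then $E$ is spherical over $Z$ if and only if:
\begin{enumerate}
\item For every closed point $x\in X$ the functor $\Phi$ doubles $E_x^\vee$
and $L\Phi R(\cO_x)$.
\item $R\simeq\Psi L$ for some Fourier--Mukai autoequivalence $\Psi$ on $Z$.
\end{enumerate}
If $\dim_pZ\neq\dim_xX$ at all closed points $(p,x)\in\Supp E$, then
$L\Phi R(\cO_x)$ can be omitted from $(1)$.
\end{theorem*}

Both $\Psi$ and the isomorphism in (2) are arbitrary. For instance, (2) is
automatic if $Z$ is Gorenstein and $X$ is Calabi--Yau. If $Z$ and $X$ are
both Calabi--Yau and of different dimensions, the criterion is purely
numerical. We show in Corollary \ref{cor-CY} that then
\[
\dim\Ext^*_{Z\times X}(E_x\boxtimes E_p,E)\;\geq\;2\dim H^*(E_{p,x}),
\]
where $E_{p,x}$ is the derived fibre at $(p,x)$, and that equality holds
everywhere precisely when $E$ is spherical. In general the injectivity in (1)
cannot be dropped, and in equal dimensions neither can the second test object
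(Examples \ref{exmpl-surface} and \ref{exmpl-elliptic}).

The next result is a criterion for the Problem itself, together with a
criterion for sphericity in which no isomorphism of functors appears. It also
applies to kernels which are not perfect, provided that both adjoints are
Fourier--Mukai transforms (Definition \ref{defn-admissible}).

\begin{theorem*}[Theorem \ref{theorem-fibrewise}]
The twist $T$ is an autoequivalence if and only if the kernels of
\[
\Phi R\Phi L,\qquad \Phi L\oplus\Phi R,\qquad \Phi L\Phi R
\]
have isomorphic fibres over each closed point of the target $X$. The object
$E$ is spherical if and only if the kernels of $R\Phi L$, $L\oplus R$ and
$L\Phi R$ have isomorphic fibres over each closed point of $Z$ and over each
closed point of $X$.
\end{theorem*}

Thus Kuznetsov's canonical isomorphisms can be replaced by arbitrary ones,
chosen separately on each fibre. We do not settle his question of whether one
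of the two canonical isomorphisms implies the other.

Finally we return to orthogonal objects. Here the answer to the Problem takes
the shape of Definition \ref{defn-ST}. Let $\omega_X$ be the dualizing
complex.

\begin{theorem*}[Theorem \ref{theorem-orthogonal}]
Let $E$ be perfect and orthogonal, with support proper over $Z$ and $X$. The
following are equivalent:
\begin{enumerate}
\item $E$ is spherical over $Z$.
\item $T$ is fully faithful on $D(X)$.
\item Whenever $E_p\neq0$, we have $\dim\Ext^*(\pi_{X*}E,E_p)=2$ and
$E_p\otimes\omega_X$ is isomorphic to a shift of $E_p$.
\end{enumerate}
\end{theorem*}

For $Z=\Spec k$ compare \cite[Lemma 3.1]{HKP}. The implication
$(2)\Rightarrow(1)$ is close to Zhang's result quoted above, although $\Phi$
need not be conservative. For smooth projective varieties, once $C$ is known
to be invertible, the sufficiency of the condition on $E_p\otimes\omega_X$
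can also be deduced from the closing remark of \cite{Mea}.

Section \ref{section-preliminaries} collects the preliminaries. Sections
\ref{section-fibrewise}, \ref{section-cohomological} and
\ref{section-orthogonal} treat the fibrewise criterion, the main theorem and
orthogonal objects, in this order. The Appendix contains the two examples.

\section{Preliminaries}\label{section-preliminaries}

\emph{Notation:} The field $k$ is algebraically closed, of any
characteristic. Schemes are separated and of finite type over $k$, points are
closed, and functors are derived. The inclusion of a point $x$ is denoted by
$\iota_x$. The dimension of a graded space is its total dimension. We omit
pullbacks along projections when tensoring on a product.

We write $\omega_X$ for the dualizing complex of $X$ over $k$. If $X$ is
Gorenstein at $x$, then near $x$ it is a line bundle shifted by $\dim_xX$.
Otherwise $\iota_x^*\omega_X$ is unbounded, since a perfect dualizing complex
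is invertible.

\subsection{Fourier--Mukai kernels}

By \cite[Theorem 8.9]{Toe}, objects of $D_{qc}(Z\times X)$ correspond to
DG-enhanced functors $D_{qc}(Z)\to D_{qc}(X)$ which preserve direct sums. We
identify such a functor with its kernel. Morphisms, cones and adjunctions of
functors are always taken at this level.

Exchanging the factors turns a kernel $M$ from $Z$ to $X$ into a kernel $M^t$
from $X$ to $Z$. This operation reverses composition, so it exchanges left
and right adjoints. The fibre of $M$ over $p\in Z$ is $M\cO_p$. Its fibre
over $x\in X$ is $M^t\cO_x$, which is the kernel of $\iota_x^*M$.

Let $\cK(Z,X)$ consist of the bounded above kernels with coherent cohomology
which vanish outside a closed subset proper over both factors. These classes
are closed under composition, cones and transposition. We put
$\cK(Z)=\cK(\Spec k,Z)$.

Let $A$ be bounded above with coherent cohomology. By Nakayama's lemma its
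stalk at $p$ is non-zero if and only if $\Ext^*(A,\cO_p)\neq0$. If $A$ is
bounded, this is equivalent by duality to $\Ext^*(\cO_p,A)\neq0$. In
particular, a functor in $\cK(Z,X)$ which kills all point sheaves is zero. We
use these facts without further mention.

\subsection{Twists, co-twists and spherical functors}

\begin{defn}\label{defn-admissible}
A kernel $E\in\cK(Z,X)$ is \emph{admissible} if its transform $\Phi$ has a
left adjoint $L$ and a right adjoint $R$ in $\cK(X,Z)$.
\end{defn}

A perfect $E$ with support proper over both factors is admissible, and
\begin{equation}\label{eqn-adjoints}
L=E^\vee\otimes\omega_X,\qquad R=E^\vee\otimes\omega_Z
\end{equation}
as kernels \cite{AL12}, \cite[\S2.2]{AL16}. For any admissible $E$ the units
and co-units give exact triangles
\begin{align*}
&\id\xrightarrow{\eta}R\Phi\to C,
&&C'\to L\Phi\xrightarrow{\epsilon'}\id,\\
&\Phi R\xrightarrow{\epsilon}\id\to T,
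&&\id\xrightarrow{\eta'}\Phi L\xrightarrow{\partial}T'[1].
\end{align*}
The co-twist of \cite{AL16} is $C[-1]$. The functors $C'$ and $T'$ are left
adjoint to $C$ and $T$ \cite[Prop.~5.3]{AL17}. The triangle identities give
the standard isomorphisms
\begin{equation}\label{eqn-intertwine}
\begin{aligned}
T\Phi&\simeq\Phi C[1],&\qquad T'\Phi&\simeq\Phi C'[-1],\\
RT&\simeq CR[1],&\qquad LT'&\simeq C'L[-1],
\end{aligned}
\end{equation}
cf.\ \cite[Lemma 1.4]{Mea}. The transpose $E^t$ is again admissible, and
replacing $E$ by $E^t$ has the effect
\begin{equation}\label{eqn-transpose}
(L,\;R,\;C,\;C')\longmapsto(R^t,\;L^t,\;(T')^t[1],\;T^t[-1]).
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{AL17}}]\label{theorem-AL}
If two of the following hold, then all four do:
\begin{enumerate}
\item $T$ is an autoequivalence.
\item $C$ is an autoequivalence.
\item The composition $LT[-1]\to L\Phi R\xrightarrow{\epsilon'R}R$ is
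invertible.
\item The composition $\alpha\colon R\xrightarrow{R\eta'}R\Phi L\to CL$ is
invertible.
\end{enumerate}
\end{theorem}

In this case $E$ is called \emph{spherical over $Z$}. We work with $D_{qc}$,
and the next lemma shows that this agrees with the convention of \cite{AL16}.

\begin{lemma}\label{lemma-bounded}
The twist $T$ preserves $D(X)$. It is fully faithful, resp.\ an
autoequivalence, on $D(X)$ if and only if it is so on $D_{qc}(X)$. The same
holds for $C$.
\end{lemma}
\begin{proof}
The left adjoint $T'$ raises cohomological degrees by a bounded amount. So
$T$ preserves bounded below complexes, and hence $D(X)$. If $T$ is invertible
on $D_{qc}(X)$, the same argument applies to its inverse $T'$.

If $T$ is fully faithful on $D(X)$, then the cone of $T'T\cO_x\to\cO_x$ has
no $\Ext$ to any point sheaf. So the co-unit $T'T\to\id$ is invertible. If
moreover every point sheaf is in the image of $T$, then the unit is
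invertible on point sheaves, hence everywhere. The proof for $C$ is
identical.
\end{proof}

\subsection{Miscellaneous}

\begin{lemma}\label{lemma-split}
\leavevmode
\begin{enumerate}
\item The unit of an adjunction is a split monomorphism at every direct
summand of an object in the image of the right adjoint. Dually, the co-unit
is a split epimorphism at every direct summand of an object in the image of
the left adjoint.
\item A split monomorphism or epimorphism between isomorphic complexes with
coherent cohomology is an isomorphism.
\item If $A\oplus B\simeq A\oplus B'$ in $\cK(Z)$, then $B\simeq B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the inclusion of the summand factors through the unit. Part (2) holds
because a surjective endomorphism of a coherent sheaf is injective.

For (3), the bounded objects of $\cK(Z)$ form an idempotent complete category
with finite-dimensional $\Hom$ spaces, so the Krull--Schmidt theorem holds
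there. Thus the set $I_i$ of isomorphisms $\tau_{\geq-i}B\to\tau_{\geq-i}B'$
is non-empty. It is a torsor under the algebraic group of automorphisms of
$\tau_{\geq-i}B$. The images of the $I_j$ in $I_i$, for $j\geq i$, are nested
orbits of closed subgroups, so they stabilise. Hence there is a compatible
system of isomorphisms. It lifts to a quasi-isomorphism
$B\to\operatorname{holim}\tau_{\geq-i}B'\simeq B'$.
\end{proof}

\section{A fibrewise criterion}\label{section-fibrewise}

In this section $E$ is any admissible kernel. Let $K$ be the cone of the unit
$\id\to CC'$, and let $K'$ be the cone of the co-unit $C'C\to\id$. The second
part of the following is a form of the spanning class argument of
\cite[\S2]{Add}.

\begin{prps}\label{prps-recognition}
\leavevmode
\begin{enumerate}
\item Let $A\in\cK(Z)$. If $CC'A\simeq A$, then $KA=0$. If $C'CA\simeq A$,
then $K'A=0$.
\item $K$ and $K'$ vanish on $\ker\Phi$. If $KL=K'L=0$, then $C$ is an
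autoequivalence.
\end{enumerate}
\end{prps}
\begin{proof}
Part (1) follows from Lemma \ref{lemma-split}(1),(2). On $\ker\Phi$ we have
$C\simeq[1]$ and $C'\simeq[-1]$. So the adjunction restricts to an adjoint
equivalence of $\ker\Phi$, and $K$ and $K'$ vanish there.

Let $\mathcal S$ be the localising subcategory generated by the images of
perfect complexes under $L$. These images are compact, as $\Phi$ preserves
direct sums, and $\mathcal S^\perp=\ker\Phi$. By Brown representability
\cite{Nee}, every object of $D_{qc}(Z)$ is an extension of an object of
$\ker\Phi$ by an object of $\mathcal S$. If $KL=K'L=0$, then $K$ and $K'$
vanish on both subcategories, so $K=K'=0$.
\end{proof}

\begin{defn}
An object $G\in\cK(X)$ is \emph{balanced} for $E$ if there exist isomorphisms
$R\Phi L(G)\simeq L(G)\oplus R(G)\simeq L\Phi R(G)$.
\end{defn}

\begin{theorem}\label{theorem-fibrewise}
Let $E\in\cK(Z,X)$ be admissible.
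\begin{enumerate}
\item $C$ is an autoequivalence if and only if $E_p$ is balanced for $E$ for
all $p\in Z$.
\item $T$ is an autoequivalence if and only if $E_x$ is balanced for $E^t$
for all $x\in X$. Equivalently, for all $x\in X$
\[
\iota_x^*\Phi R\Phi L\simeq\iota_x^*(\Phi L\oplus\Phi R)
\simeq\iota_x^*\Phi L\Phi R.
\]
\item $E$ is spherical if and only if the kernels $R\Phi L$, $L\oplus R$ and
$L\Phi R$ have isomorphic fibres over each point of $X$ and over each point
of $Z$.
\end{enumerate}
The condition in $(3)$ over the points of $Z$ alone implies that $T$ is an
autoequivalence.
\end{theorem}
\begin{proof}
Let $\mathcal G$ be either the set of all $\cO_x$ or the set of all $E_p$,
and suppose that its members are balanced. We claim that $C$ is an
autoequivalence.

Let $G\in\mathcal G$. As $LG$ is a summand of $R\Phi LG$, the unit
$\eta_{LG}$ splits. Hence
\[
LG\oplus CLG\simeq R\Phi LG\simeq LG\oplus RG,
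\]
and $CLG\simeq RG$ by Lemma \ref{lemma-split}(3). In the same way
$\epsilon'_{RG}$ splits, and $C'RG\simeq LG$. By Proposition
\ref{prps-recognition}(1) we get $KRG=0$ and $K'LG=0$.

For the first choice of $\mathcal G$ this says that $KR=K'L=0$. For the
second it says that $KR\Phi=K'L\Phi=0$. This also gives $KR=K'L=0$, since $R$
is a summand of $R\Phi R$ and $L$ is a summand of $L\Phi L$. Now $KLG$ is a
summand of $KR\Phi LG=0$ for all $G\in\mathcal G$, so the same reasoning gives
$KL=0$. The claim follows from Proposition \ref{prps-recognition}(2).

This proves the `if' part of (1). For the converse, let $e\colon C\to\id[1]$
be the connecting morphism, so that $R\Phi\simeq\Cone(e)[-1]$. Passing to
left adjoints, we see that $L\Phi$ is the cone of the mate of $e$, which is
\[
\id[-1]\xrightarrow{\text{unit}}CC'[-1]\xrightarrow{eC'[-1]}C'.
\]
If $C$ is an autoequivalence, the first arrow is invertible. Then
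$L\Phi\simeq R\Phi C'$ and $L\Phi C\simeq R\Phi$. Since $\Phi\epsilon'$ and
$\Phi\eta$ split,
\[
R\Phi L\Phi\simeq R\Phi\oplus R\Phi C'\simeq R\Phi\oplus L\Phi
\simeq L\Phi C\oplus L\Phi\simeq L\Phi R\Phi.
\]
Evaluating on $\cO_p$ shows that $E_p$ is balanced.

By \eqref{eqn-transpose}, part (2) is part (1) for $E^t$. The condition in
(3) over $X$ says that all $\cO_x$ are balanced for $E$, so by the claim it
makes $C$ an autoequivalence. The condition over $Z$ says that all $\cO_p$
are balanced for $E^t$, so it makes $T$ an autoequivalence. Conversely,
conditions (3) and (4) of Theorem \ref{theorem-AL} split the triangles
$LT[-1]\to L\Phi R\to L$ and $L\to R\Phi L\to CL$, and identify both middle
terms with $L\oplus R$.
\end{proof}

\section{A cohomological criterion}\label{section-cohomological}

From now on $E$ is perfect, with support proper over both factors. Let
$Z_0\subset Z$ and $X_0\subset X$ be the images of its support. For $p\in Z$
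put $h_p=\Ext^*(\cO_p,-)$. By adjunction the map \eqref{eqn-doubles} is
$h_p(\eta_B)$.

\subsection{Adjoints which differ by an autoequivalence}
\label{section-adjoints}

In this subsection we assume that $R\simeq\Psi L$ for a Fourier--Mukai
autoequivalence $\Psi$ of $D_{qc}(Z)$. We fix such an isomorphism and use it
to identify $R$ with $\Psi L$. Since $R\epsilon$ splits, we have
\begin{equation}\label{eqn-LT}
R\Phi R\simeq R\oplus RT[-1],\qquad L\Phi R\simeq L\oplus LT[-1],
\end{equation}
the second formula being $\Psi^{-1}$ applied to the first.

\begin{lemma}\label{lemma-psi}
\leavevmode
\begin{enumerate}
\item $Z$ is Gorenstein along $Z_0$, and $X$ is Gorenstein along $X_0$.
\item For $j\geq0$ the kernel of $\Phi\Psi^{-j}$ is
$E\otimes\omega_Z^{-j}\otimes\omega_X^{j}$. With $n=\dim_xX$, we have
$\Psi^jL\cO_x\simeq E_x^\vee\otimes\omega_Z^j[(1-j)n]$.
\item If $G$ is $\cO_x$, $\Phi R\cO_x$ or $T\cO_x$, then
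$\dim h_p(RG)=\dim h_p(LG)<\infty$ for all $p$.
\item $T'$ is also right adjoint to $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(p,x)\in\Supp E$. By \eqref{eqn-adjoints},
$L\cO_x\simeq E_x^\vee\otimes_k\iota_x^*\omega_X$ and
$R\cO_x\simeq E_x^\vee\otimes\omega_Z$. Therefore
\[
\Ext^*(E_x^\vee,E_x^\vee)\otimes H^*(\iota_x^*\omega_X)
\simeq\Ext^*(\Psi E_x^\vee,R\cO_x).
\]
An autoequivalence preserves compact, that is perfect, objects. As $R\cO_x$
is bounded, the right-hand side lives in finitely many degrees. So $X$ is
Gorenstein at $x$. Then $L\cO_x$ is perfect, and so is $R\cO_x=\Psi L\cO_x$.
Restricting it to $p$ shows that $\iota_p^*\omega_Z$ is bounded.

(2) By (1), the complexes $\omega_Z$ and $\omega_X$ are invertible near
$\Supp E$. So the formulas make sense, and $L$ and $R$ are perfect kernels.
Consider the operation of taking the right adjoint twice. By
\eqref{eqn-adjoints}, it multiplies a perfect kernel supported on $\Supp E$
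by $\omega_Z^{-1}\otimes\omega_X$. It also sends $\Phi\Psi^{-j}$ first to
$\Psi^jR=\Psi^{j+1}L$ and then to $\Phi\Psi^{-j-1}$. The first formula follows
by induction. The second follows because $\Psi^jL$ is left adjoint to
$\Phi\Psi^{-j}$.

(3) We may assume that $x\in X_0$, as otherwise $LG=RG=0$. The objects $LG$
and $RG$ are perfect and supported in $Z_0$, so the dimensions are finite by
(1). By \eqref{eqn-adjoints} we have
$\omega_Z\otimes LG\simeq R(\omega_X\otimes G)$. The dimensions are therefore
equal whenever $\omega_X\otimes G\simeq G[n]$. This holds for $G=\cO_x$. It
holds for $G=\Phi R\cO_x$ because, by (2),
\[
\Phi R\cO_x\simeq\Phi\Psi^{-1}(\Psi^2L\cO_x)
\simeq\omega_X\otimes\Phi(E_x^\vee\otimes\omega_Z)[-n]
\simeq\omega_X\otimes\Phi R\cO_x[-n].
\]
The case $G=T\cO_x$ follows from these two by \eqref{eqn-LT}.

(4) The right adjoint of $T$ is the shift by $[-1]$ of the cone of the unit
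of the adjunction between $R$ and its right adjoint. That adjunction is
$\Psi L\dashv\Phi\Psi^{-1}$, and its unit is $\eta'$.
\end{proof}

Put $N=RT'[1]$. Let $\beta$ be the composition
\[
L\xrightarrow{\eta L}R\Phi L\xrightarrow{R\partial}N,
\]
and let $Q$ be its cone. Each of $\alpha$ and $\beta$ is invertible if and
only if $(\eta L,R\eta')\colon L\oplus R\to R\Phi L$ is. So $\alpha$ is
invertible if and only if $Q=0$.

The morphism $\Psi\epsilon'L$ is a retraction of $R\eta'=\Psi L\eta'$.
Together with $R\partial$ it gives a decomposition
\begin{equation}\label{eqn-decomposition}
R\Phi L\simeq\Psi L\oplus N,\qquad\text{in which}\quad
\eta L=(\delta L,\beta).
\end{equation}
Here $\delta=\Psi\epsilon'\circ\eta$ is a morphism $\id\to\Psi$. The key step
is to pass from injectivity of $\eta L$ to injectivity of its second
component.

\begin{prps}\label{prps-injective}
Let $p\in Z$ and $x\in X$. Suppose that either
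\begin{enumerate}
\item $G=T\cO_x$, or
\item $G=\cO_x$ and $\dim_pZ\neq\dim_xX$.
\end{enumerate}
If $h_p(\eta_{LG})$ is injective, then so is $h_p(\beta_G)$.
\end{prps}
\begin{proof}
Let $A$ be a shift of $\cO_p$, and let $g\colon A\to LG$ satisfy
$\beta_G\circ g=0$. We must show that $g=0$.

(1) By adjunction $\partial_G\circ\Phi g=0$. So $\Phi g=\eta'_G\circ f$ for
some $f\colon\Phi A\to G$. Under the adjunction $L\dashv\Phi$ this equation
becomes $g\circ\epsilon'_A=Lf$. By naturality of $\partial$,
\[
T'f[1]\circ\partial_{\Phi A}=\partial_G\circ\Phi Lf
=\partial_G\circ\Phi g\circ\Phi\epsilon'_A=0.
\]
As $\eta'_{\Phi A}$ splits, $\partial_{\Phi A}$ is a split epimorphism. Hence
$T'f=0$. The morphism $T'\Phi A\to\cO_x$ adjoint to $f$ factors through
$T'f$, so $f=0$. Thus $\Phi g=0$, and $g=0$ by assumption.

(2) Put $B=L\cO_x$, $m=\dim_pZ$ and $n=\dim_xX$. We may assume that
$(p,x)\in\Supp E$, as otherwise $h_p(B)=0$. We claim that for all $j\geq0$
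\begin{equation}\label{eqn-drift}
h_p(\Psi^jB)\simeq h_p(B)[j(m-n)]
\quad\text{and}\quad
h_p(\Psi^j\eta_B)\text{ is injective.}
\end{equation}
Indeed, $\Psi^j\eta_B$ is the unit of $\Phi\Psi^{-j}\dashv\Psi^jR$ at
$\Psi^jB$. So $h_p(\Psi^j\eta_B)$ is the map induced by the functor
$\Phi\Psi^{-j}$ on $\Ext^*(\cO_p,\Psi^jB)$. By Lemma \ref{lemma-psi}(2), on
objects supported in $Z_0$ this functor is
$\omega_X^j\otimes\Phi(\omega_Z^{-j}\otimes-)$. The two tensor products are
autoequivalences of the categories of objects supported in $X_0$ and in
$Z_0$, respectively. The inner one sends $\cO_p$ to $\cO_p[-jm]$ and
$\Psi^jB$ to $B[-jn]$. So our map is a shift of $h_p(\eta_B)$, which proves
\eqref{eqn-drift}.

Define $g_j\colon A\to\Psi^jB$ by $g_0=g$ and
$g_{j+1}=\Psi^j(\delta_B)\circ g_j$. By naturality
$\Psi(\beta_G)\circ\delta_B=\delta_{NG}\circ\beta_G$. Hence by induction
$\Psi^j(\beta_G)\circ g_j=0$ for all $j$. In the decomposition
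\eqref{eqn-decomposition} we therefore have
\[
\Psi^j(\eta_B)\circ g_j=(g_{j+1},0).
\]
If $g\neq0$, the injectivity in \eqref{eqn-drift} shows that all $g_j$ are
non-zero. But $h_p(B)$ is finite-dimensional and $m\neq n$, so
$\Hom(A,\Psi^jB)=0$ for large $j$. Thus $g=0$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{theorem-main}
Let $E\in D(Z\times X)$ be perfect, with support proper over $Z$ and $X$.
Then $E$ is spherical over $Z$ if and only if:
\begin{enumerate}
\item For every $x\in X$ the functor $\Phi$ doubles $E_x^\vee$ and
$L\Phi R(\cO_x)$.
\item $R\simeq\Psi L$ for some Fourier--Mukai autoequivalence $\Psi$ of
$D_{qc}(Z)$.
\end{enumerate}
If $\dim_pZ\neq\dim_xX$ for all $(p,x)\in\Supp E$, then $L\Phi R(\cO_x)$ can
be omitted from $(1)$.
\end{theorem}
\begin{proof}
Note that if (2) holds, then $L\cO_x$ is a shift of $E_x^\vee$ by Lemma
\ref{lemma-psi}.

\emph{`Only if':} As $\alpha$ is invertible, (2) holds with $\Psi=C$, and
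$\eta L$ is a split monomorphism with cone $R$. Now (1) follows from Lemma
\ref{lemma-psi}(3).

\emph{`If':} We use the notation of \S\ref{section-adjoints}, and first show
that $QT=0$. Let $G$ be $\cO_x$ or $T\cO_x$, and suppose that $\Phi$ doubles
$LG$. By \eqref{eqn-decomposition} and Lemma \ref{lemma-psi}(3),
\begin{equation}\label{eqn-equal}
\dim h_p(NG)=\dim h_p(LG)\qquad\text{for all }p\in Z.
\end{equation}
So if all the maps $h_p(\beta_G)$ are injective, then they are bijective, and
the bounded complex $QG$ vanishes.

If the dimensions differ along $\Supp E$, take $G=\cO_x$. Injectivity holds
by Proposition \ref{prps-injective}(2) when $(p,x)\in\Supp E$, and trivially
otherwise. So $Q=0$. In general, (1) and \eqref{eqn-LT} show that $\Phi$
doubles $LT\cO_x$, and Proposition \ref{prps-injective}(1) gives $QT\cO_x=0$.
In both cases $QT=0$, and \eqref{eqn-equal} holds for $G=\cO_x$.

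Next we show that $TT'\simeq\id$. By the triangle identity, the composition
\[
\Phi L\xrightarrow{\Phi\beta}\Phi RT'[1]\xrightarrow{\epsilon T'[1]}T'[1]
\]
equals $\partial$. As in \cite[Theorem 2.3]{Mea}, the octahedral axiom yields
an exact triangle
\[
\id\to TT'\to\Phi Q.
\]
By Lemma \ref{lemma-psi}(4) we have $\Hom(TT',\Phi Q)\simeq\Hom(T,\Phi QT)=0$.
So the kernel $TT'$ is a direct summand of the structure sheaf of the
diagonal. This means that $TT'\simeq\cO_U\otimes-$ for a union $U$ of
connected components of $X$. Suppose that $x\notin U$. Then
\[
\Hom(T'\cO_x,T'\cO_x)\simeq\Hom(\cO_x,TT'\cO_x)=0,
\]
so $T'\cO_x=0$ and $N\cO_x=0$. By \eqref{eqn-equal} we get $L\cO_x=0$. But
then $T'\cO_x\simeq\cO_x$, a contradiction. Hence $TT'\simeq\id$. It follows
that $Q\simeq QTT'=0$, so $\alpha$ is invertible.

By Theorem \ref{theorem-AL} it remains to show that $T$ is an
autoequivalence. By Lemma \ref{lemma-split}(1),(2) the unit $\id\to TT'$ is
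invertible on point sheaves, so $T'$ is fully faithful. The cone $M$ of the
co-unit $T'T\to\id$ therefore satisfies $TM=0$. By Lemma \ref{lemma-psi}(4),
\[
\Hom(M,T'T[1])\simeq\Hom(TM,T[1])=0.
\]
As before, $T'T\simeq\cO_V\otimes-$ for a union $V$ of connected components.
Thus $T'$ is an equivalence $D_{qc}(X)\to D_{qc}(V)$. It identifies the
endomorphism rings of the two identity kernels, which are $H^0(\cO_X)$ and
$H^0(\cO_V)$. Counting idempotents gives $V=X$.
\end{proof}

\begin{cor}\label{cor-CY}
Suppose that $\omega_X\simeq\cO_X[n]$ and that $Z$ is Gorenstein. Then
condition $(2)$ of Theorem \ref{theorem-main} holds for every $E$. If
moreover $\omega_Z\simeq\cO_Z[m]$ with $m\neq n$, then for all
$(p,x)\in Z\times X$
\[
\dim\Ext^*_{Z\times X}(E_x\boxtimes E_p,E)\geq2\dim H^*(E_{p,x}),
\]
and $E$ is spherical if and only if equality always holds.
\end{cor}
\begin{proof}
By \eqref{eqn-adjoints} we can take $\Psi=\omega_Z[-n]\otimes-$. For
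$B=E_x^\vee$ the source of \eqref{eqn-doubles} has dimension
$\dim H^*(E_{p,x})$, and the target is $\Ext^*(E_x\boxtimes E_p,E)$. If
$\omega_Z\simeq\cO_Z[m]$, then $B$ is a shift of $R\cO_x$. So $\eta_B$ splits
and \eqref{eqn-doubles} is injective. The inequality follows from
\eqref{eqn-decomposition} and Proposition \ref{prps-injective}(2). The last
assertion is then Theorem \ref{theorem-main}.
\end{proof}

\section{Orthogonal objects}\label{section-orthogonal}

We now assume in addition that $E$ is orthogonal over $Z$. By adjunction
$RE_p$ and $LE_p$ vanish away from $p$. So the kernels $C$ and $C'$ vanish
away from the diagonal. The \emph{length} of a complex supported at $p$ is
the sum of the lengths of its cohomology sheaves.

The second part of the next lemma shows that the non-vanishing condition in
\cite[Theorem 3.1]{AL16} always holds.

\begin{lemma}\label{lemma-nonzero}
Suppose that $E_p\neq0$.
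\begin{enumerate}
\item If $B\in\cK(Z)$ is non-zero and supported at $p$, then $\Phi B\neq0$.
\item The morphisms $\eta\colon\cO_p\to RE_p$ and
$\epsilon'\colon LE_p\to\cO_p$ are non-zero on $\mathcal H^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=\cO_{Z,p}$. Pushforward embeds the derived category of $S$-modules
fully faithfully in $D_{qc}(Z)$, and the image contains all complexes
supported at $p$. Choose $x$ with $(p,x)\in\Supp E$, and let $P$ be the
minimal free resolution of the stalk of $E_x$ at $p$. It is a non-zero bounded
complex whose differential vanishes modulo the maximal ideal. For a complex
$B$ of $S$-modules, base change gives $\iota_x^*\Phi B\simeq P\otimes_SB$. So
(1) follows from Nakayama's lemma.

Let $I$ be the injective hull of $k$ over $S$. The map $P\to P\otimes k$ is
non-zero on cohomology in the top degree of $P$. The map
$P\otimes k\to P\otimes I$ is non-zero on cohomology in the bottom degree.
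Thus $\Phi$ kills neither $S\to\cO_p$ nor $\cO_p\to I$. By adjunction, the
compositions
\[
S\to\cO_p\xrightarrow{\eta}RE_p,\qquad
LE_p\xrightarrow{\epsilon'}\cO_p\to I
\]
are non-zero. As $S$ is projective and $I$ is injective, they are non-zero on
$\mathcal H^0$.
\end{proof}

\begin{lemma}\label{lemma-length}
Suppose that $E_p\neq0$. Then $\dim\Ext^*(\pi_{X*}E,E_p)=2$ if and only if
$C\cO_p$ is a shift of $\cO_p$. In this case $Z$ has at worst a hypersurface
singularity at $p$, and in particular is Gorenstein there.
\end{lemma}
\begin{proof}
Since $\pi_{X*}E=\Phi\cO_Z$, the dimension in question is the length of
$RE_p$. By Lemma \ref{lemma-nonzero}(2) it exceeds the length of $C\cO_p$ by
one. This proves the equivalence.

Suppose that $C\cO_p\simeq\cO_p[d]$. The space $h_p(RE_p)=\Ext^*(E_p,E_p)$ is
finite-dimensional. So the connecting morphism $e\colon\cO_p[d-1]\to\cO_p$
induces isomorphisms
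\[
\Ext^{i+d-1}(\cO_p,\cO_p)\to\Ext^i(\cO_p,\cO_p)\qquad\text{for }i\gg0.
\]
If $d\neq1$, the dimensions of these spaces are eventually periodic. If $d=1$,
then $e=0$ because $\eta\ne0$, and the spaces eventually vanish. By
Gulliksen's theorem \cite{Gul}, \cite[\S8.1]{Avr}, a Noetherian local ring
whose residue field has bounded Betti numbers is a complete intersection of
codimension at most one.
\end{proof}

\begin{theorem}\label{theorem-orthogonal}
Let $E\in D(Z\times X)$ be perfect and orthogonal over $Z$, with support
proper over $Z$ and $X$. The following are equivalent:
\begin{enumerate}
\item $E$ is spherical over $Z$.
\item $T$ is fully faithful on $D(X)$.
\item Whenever $E_p\neq0$, we have $\dim\Ext^*(\pi_{X*}E,E_p)=2$ and
$E_p\otimes\omega_X$ is isomorphic to a shift of $E_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with three observations.

(a) If $C$ is fully faithful, then each $C\cO_p$ is a shift of $\cO_p$. This
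is the usual argument for point objects. The complex $C\cO_p$ is bounded and
supported at $p$, so there is a map from its top cohomology sheaf to its
bottom one with image $\cO_p$. It induces a non-zero self-extension of degree
at most $0$, which must be a scalar. So there is only one cohomology sheaf,
and it is $\cO_p$.

(b) If $C$ is an autoequivalence and $C\cO_p\simeq\cO_p[d]$, then
$\iota_p^*C\simeq\iota_p^*[d]$ and $\iota_p^*C'\simeq\iota_p^*[-d]$. Indeed,
these functors are left adjoint to $C'\iota_{p*}$ and $C\iota_{p*}$.

(c) Let $A$ be perfect on $X$, with $A\otimes\omega_X\simeq A[n]$. Comparing
fibres shows that $\omega_X$ is invertible near $\Supp A$. Dualizing then
gives $A^\vee\otimes\omega_X\simeq A^\vee[n]$. Now if $Z$ is Gorenstein at
$p$, the kernels of $\iota_p^*R$ and $\iota_p^*L$ are $E_p^\vee[\dim_pZ]$ and
$E_p^\vee\otimes\omega_X$. So these two functors agree up to shift if and only
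if $E_p\otimes\omega_X$ is a shift of $E_p$.

$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$: By Lemma \ref{lemma-bounded} and \eqref{eqn-intertwine}
we have $\Phi\simeq T'T\Phi\simeq\Phi C'C$. The co-unit $C'C\to\id$ becomes a
split epimorphism after applying $C$, and hence after applying
$\Phi C'C\simeq\Phi$. By Lemma \ref{lemma-split}(2) we get $\Phi K'=0$. Thus
$K'\cO_p=0$ for all $p$: use Lemma \ref{lemma-nonzero}(1) if $E_p\neq0$, and
Proposition \ref{prps-recognition}(2) otherwise. So $C$ is fully faithful. By
(a) its image contains all point sheaves, so $K=0$ and $C$ is an
autoequivalence.

It follows that $TT'\Phi\simeq\Phi CC'\simeq\Phi$. If $T'G=0$, then
$G\simeq\Phi LG$, and hence $G\simeq TT'G=0$. So $T$ is fully faithful and its
left adjoint has zero kernel. Therefore $T$ is an autoequivalence.

$(1)\Rightarrow(3)$: Let $E_p\neq0$. By (a) and Lemma \ref{lemma-length}, the
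dimension is $2$ and $Z$ is Gorenstein at $p$. By (b),
$\iota_p^*R\simeq\iota_p^*CL$ is a shift of $\iota_p^*L$. Now apply (c).

$(3)\Rightarrow(1)$: Let $E_p\neq0$. By Lemma \ref{lemma-length}, $C\cO_p$ is
a shift of $\cO_p$ and $Z$ is Gorenstein at $p$. Since
$\omega_Z\otimes LE_p\simeq R(\omega_X\otimes E_p)$, the complex $LE_p$ is a
shift of $RE_p$ and has length $2$. By Lemma \ref{lemma-nonzero}(2),
$C'\cO_p$ is also a shift of $\cO_p$. Both conclusions hold trivially if
$E_p=0$. By adjunction the two shifts are opposite, say
$C\cO_p\simeq\cO_p[d]$ and $C'\cO_p\simeq\cO_p[-d]$. Proposition
\ref{prps-recognition}(1) now shows that $C$ is an autoequivalence.

By (b) and \eqref{eqn-intertwine},
\[
\iota_p^*RT\simeq\iota_p^*R[d+1],\qquad
\iota_p^*LT'\simeq\iota_p^*L[-d-1].
\]
The functors $\iota_p^*R$ and $\iota_p^*L$ agree up to shift. This follows
from (c) if $E_p\neq0$, and both vanish otherwise. Hence
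\[
\iota_p^*RTT'\simeq\iota_p^*R\simeq\iota_p^*RT'T\qquad\text{for all }p\in Z.
\]
By \eqref{eqn-transpose}, these are the hypotheses of Proposition
\ref{prps-recognition}(1) for the kernel $E^t$ and the objects $A=R^t\cO_p$.
As $R^t$ is the left adjoint of $\Phi^t$, part (2) of that proposition shows
that $(T')^t$ is an autoequivalence. So $T$ is one too.
\end{proof}

\appendix
\section{Two examples}

\begin{exmpl}\label{exmpl-surface}
Let $Z$ be the blow-up of a K3 surface at a point, let $X=\Spec k$, and let
$E=\cO_Z$. Then $Lk=\cO_Z$, while $Rk=\omega_Z$ is the canonical bundle
shifted by $2$. As $H^*(\cO_Z)=k\oplus k[-2]$,
\[
R\Phi Lk\simeq\omega_Z\oplus\omega_Z[-2],\qquad
L\Phi Rk\simeq\cO_Z\oplus\cO_Z[2].
\]
The canonical bundle is non-trivial, so these objects are not isomorphic and
$E$ is not spherical. However, both of them and $Lk\oplus Rk$ restrict to
$k\oplus k[2]$ at every point of $Z$. In particular $T$ is an
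autoequivalence. So the fibres over $Z$ do not suffice in Theorem
\ref{theorem-fibrewise}(3), and $(2)\Rightarrow(1)$ in Theorem
\ref{theorem-orthogonal} fails without orthogonality.

Moreover $R\simeq\omega_Z\otimes L$, and both test objects of Theorem
\ref{theorem-main} are sums of shifts of $\cO_Z$. For $B=\cO_Z$ the two spaces
in \eqref{eqn-doubles} have dimensions $1$ and $2$. So every hypothesis of
that theorem holds except injectivity.
\end{exmpl}

\begin{exmpl}\label{exmpl-elliptic}
Let $Z=X$ be an elliptic curve. Let $P$ be the transform with kernel
$\cO_{X\times X}$, and let $\Theta$ be the eleventh power of the
Seidel--Thomas twist in $\cO_X$. Put $\Phi=\Theta\oplus P$. Then
$R\simeq L\simeq\Theta^{-1}\oplus P[1]$, so condition (2) of Theorem
\ref{theorem-main} holds. All the maps \eqref{eqn-doubles} are injective,
because $\Phi$ has an equivalence as a direct summand.

Since $\Theta\cO_X\simeq\cO_X$, we have
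$\Theta^{\pm1}P\simeq P\simeq P\Theta^{\pm1}$. Also $P^2\simeq P\oplus P[-1]$.
Expanding, we find that $R\Phi L$ is the direct sum of $\Theta^{-1}$ and
$3+3\cdot2+4=13$ shifts of $P$. The object $\Theta^{-1}\cO_x$ is
indecomposable and has class $[\cO_x]+11[\cO_X]$, so it is a shift of a
vector bundle of rank $11$. Hence for all $p$ and $x$
\[
\dim h_p(L\cO_x)=11+1=12,\qquad\dim h_p(R\Phi L\cO_x)=11+13=24.
\]
Thus $\Phi$ doubles every $E_x^\vee$. But $R\Phi L\cO_x$ has $14$
indecomposable summands and $L\cO_x\oplus R\cO_x$ has $4$, so $\Phi$ is not
spherical. The second test object in Theorem \ref{theorem-main} is therefore
needed when the dimensions agree.
\end{exmpl}

\end{document}
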